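\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\OOO}{\mathcal O}
\newcommand{\HHH}{\mathcal H}
\newcommand{\BBB}{\mathcal B}
\newcommand{\SSS}{\mathcal S}
\newcommand{\glob}{\mathrm{glob}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\freeglued}{\mathbin{\tilde *}}
\newcommand{\tensorglued}{\mathbin{\tilde\times}}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Free unitary easy quantum groups]{Free Unitary Easy Quantum Groups:\\ a short proof of the complexification theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tarrago and Weber expressed the easy quantum groups of ten series of categories of two-colored noncrossing partitions, and of two further categories, as free and tensor complexifications of a few basic examples. We give a short proof of their result, for all parameters and on the level of $C^*$-algebras. The matrix models used for the ten series are replaced by a single application of Schur's lemma. Neither Tannaka-Krein duality nor a description of the categories beyond their generators is needed.
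\end{abstract}

\maketitle

\section*{Introduction}

A compact matrix quantum group in the sense of Woronowicz \cite{Wor87} is described by a $C^*$-algebra together with a matrix $u$ of generators. Banica and Speicher \cite{BS09} singled out the easy quantum groups, for which the relations between the generators are encoded by set partitions. By coloring the points black and white, Tarrago and Weber \cite{TW17} carried this notion over to quantum subgroups of Wang's $U_n^+$ \cite{Wan95}. Their main result \cite[Thms.~4.13 and 4.16]{TW17} identifies the quantum groups of the categories of noncrossing partitions listed in \cite{TW18}. Each one arises from a basic example by multiplying the generators with unitaries, in the spirit of Banica's free complexification \cite{Ban97,Ban08}.

The difficulty lies in the tensor complexifications. One has to embed a universal $C^*$-algebra $C(G)$ into $C(K)\otimes C^*(\Z_k)$ by $u_{ij}\mapsto v_{ij}\otimes z$. The algebra $C(G)$ contains a central unitary $c$ corresponding to a power $z^d$, but in general nothing corresponding to $z$. Tarrago and Weber therefore construct a $d$-th root of $c$ in $M_d(C(G))$, build matrices for the other generators around it, and verify, series by series, that two homomorphisms exist. Gromada \cite{Gro18} applied this technique to all globally colorized categories. He later described the relations and intertwiners of arbitrary tensor complexifications \cite{Gro22}; see Section \ref{SectComparison}.

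The idea of the present proof is that no root has to be constructed. In an irreducible representation of $C(G)$, the element $c$ is a complex number, so it already has a $d$-th root $\lambda$. Dividing the generators by $\lambda$ gives a representation of $C(K)$. This rescaling is harmless, because all generating partitions but one have as many white points as black ones, and the remaining one just says $c^{k/d}=1$. One short argument (Proposition \ref{PropPhase}) thus yields both the existence and the injectivity of the embedding, for all ten series. What is left is to read off the relations of the generating partitions, which is done in full in Section \ref{SectRelations}. The result is stated as Theorems \ref{ThmGlob} and \ref{ThmLoc}.

Several ingredients are not new. The central elements and the substitution by row sums occur in \cite[Sect.~4.6]{TW17}. So does the $2\times2$ argument for the two categories outside the series, which we include for completeness. Splitting off a phase is how one passes from $U_n$ to $SU_n$, and it is familiar from the representation theory of $q$-deformed function algebras; see \cite{Koe91} and, recently, \cite[Sect.~IV]{Gir26}. Our contribution is the observation that it disposes of all tensor complexifications in \cite{TW17} at once.

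\section{Two-colored partitions and easy quantum groups}

We fix $n\geq1$. All $C^*$-algebras, homomorphisms and free products are unital, and free products are full.

\subsection{The quantum group of a set of partitions}

An $n\times n$ matrix $u$ over a $C^*$-algebra is \emph{biunitary} if $u^\circ:=u$ and $u^\bullet:=\bar u=(u_{ij}^*)$ are both unitary. For a word $\sigma\in\{\circ,\bullet\}^m$, let $u^\sigma=u^{\sigma_1}\otimes\dots\otimes u^{\sigma_m}$ be the unitary matrix with entries $u^{\sigma_1}_{i_1j_1}\cdots u^{\sigma_m}_{i_mj_m}$.

A \emph{two-colored partition} $p$ divides an upper row of points, colored by a word $\sigma$, and a lower row, colored by a word $\tau$, into blocks. The rows and columns of the matrix $T_p$ are indexed by the labelings of the lower and of the upper points by $1,\dots,n$. An entry is $1$ if the labels are constant on each block, and $0$ otherwise. The relation attached to $p$ is
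\[R(p):\qquad T_pu^\sigma=u^\tau T_p.\]
For a set $X$ of partitions, $A(X)$ denotes the universal $C^*$-algebra generated by the entries of a biunitary $u$ satisfying $R(p)$ for all $p\in X$.

The map $p\mapsto T_p$ preserves tensor products, adjoints and, up to nonzero scalars, compositions \cite[Prop.~1.9]{BS09}. The relations of the pairs colored $\circ\bullet$ and $\bullet\circ$ hold by biunitarity. Hence $A(X)$ depends only on the category $\langle X\rangle$ generated under these operations by $X$, these pairs and the identities. Composing with pairs shows in particular that $R(p)$ is invariant under \emph{rotation}, that is, under moving an outermost point to the other row and inverting its color.

The pair $(A(X),u)$ is the \emph{easy quantum group} of $\langle X\rangle$, in its full version. As in \cite{TW17}, two quantum groups are identified if there is a $*$-isomorphism of their $C^*$-algebras matching the generating matrices entry by entry.

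\subsection{The generating partitions}\label{SectGenerators}

The following partitions have lower points only. For such a partition, $T_p$ is a vector and $R(p)$ says that $u^\tau$ fixes it. Let $m,d,r\in\N_0=\{0,1,2,\dots\}$.
\begin{itemize}
\item $b_m$ is one block of $m$ white points and $\tilde b_m$ is one block of $m$ black points. Both are empty if $m=0$, and then impose no relation.
\item $t_m:=b_m\otimes\tilde b_m$.
\item $h$ and $h'$ are single blocks of four points, colored ${\circ}{\bullet}{\circ}{\bullet}$ and ${\circ}{\circ}{\bullet}{\bullet}$ respectively.
\item $p_d$ consists of $d$ white singletons, followed by a pair colored $\circ\bullet$ which encloses $d$ black singletons.
\item $p'_r$ consists of $r+1$ white singletons, followed by a pair colored $\bullet\bullet$ which encloses $r-1$ black singletons. For $r=0$ it encloses one white singleton instead.
\end{itemize}
A partition with lower points only is \emph{neutral} if it has equally many white and black points. The partitions $t_m$, $h$, $h'$, $p_d$ and $p'_r$ are neutral.

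\subsection{The basic quantum groups}

We call two entries $x,y$ of a matrix \emph{aligned} if they occupy different positions in one row or in one column. The following quantum groups \cite{Wan95,Wan98,BS09,Web13,TW17} are given by the universal biunitary $v$ with the stated property.
\begin{center}
\begin{tabular}{ll}
$O_n^+$: & $v=\bar v$.\\
$H_n^+$: & $v=\bar v$, and $xy=0$ for all aligned $x,y$.\\
$B_n^{\#+}$: & $v=\bar v$, and all row and column sums coincide.\\
$C_n^+$: & All row and column sums are $1$.\\
$B_n^+$: & All row and column sums are $1$, and $v=\bar v$.\\
$S_n^+$: & All row and column sums are $1$, and the $v_{ij}$ are projections.
\end{tabular}
\end{center}
A matrix as in the last line is called \emph{magic}. Its aligned entries have product zero, since projections with sum $1$ are mutually orthogonal.

\section{$C^*$-algebraic relations of the generating partitions}\label{SectRelations}

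In this section, \emph{central} means central in the $C^*$-algebra generated by the $u_{ij}$. For a unitary of this algebra, it suffices to commute with the $u_{ij}$. For $m\geq1$ we put $\xi_m:=T_{b_m}=\sum_ie_i^{\otimes m}$.

\begin{lem}\label{LemGeneral}
Let $u$ be biunitary and let $m\geq1$.
\begin{itemize}
\item[(a)] $R(h)$ is equivalent to $xy^*=0$ for all aligned $x,y$, and also to $x^*y=0$ for all aligned $x,y$. Likewise, $R(h')$ is equivalent to $xy=0$ for all aligned $x,y$.
\item[(b)] $R(t_m)$ holds if and only if $u^{\otimes m}\xi_m=\xi_mc_m$ for a unitary $c_m$. In that case $c_m=\sum_lu_{1l}^m$, and $R(b_m^{\otimes s})$ is equivalent to $c_m^s=1$.
\item[(c)] $R(t_1)$ holds if and only if all row and column sums of $u$ coincide. Their common value is then the unitary $c_1$.
\item[(d)] $R(t_2)$ holds if and only if $u=c\bar u$ for a unitary $c$. In that case $c=c_2$, and this element is central.
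\end{itemize}
\end{lem}

\begin{proof}
(a) Let $E$ be the projection $e_i\otimes e_j\mapsto\delta_{ij}\,e_i\otimes e_j$. By rotation, $R(h)$ says that $E$ commutes with $u\otimes\bar u$, or equivalently with $\bar u\otimes u$, while $R(h')$ says that $E$ commutes with $u\otimes u$. A matrix commutes with $E$ if and only if its entry at $((i,i'),(j,j'))$ vanishes whenever exactly one of $i=i'$ and $j=j'$ holds.

(b) By rotation, $R(t_m)$ says that the unitary $U=u^{\otimes m}$ commutes with $\xi_m\xi_m^*$. If it does, then $U$ is block diagonal with respect to $\C\xi_m\oplus\xi_m^\perp$, and $c_m$ is its $1\times1$ block. Conversely, $U\xi_m=\xi_mc_m$ with $c_m$ unitary gives $\xi_m^*U=c_m\xi_m^*$, so $U$ commutes with $\xi_m\xi_m^*$. The formula for $c_m$ is the coordinate $(1,\dots,1)$ of $U\xi_m=\xi_mc_m$. Finally, $U^{\otimes s}\xi_m^{\otimes s}=\xi_m^{\otimes s}c_m^s$.

(c) The $(i,j)$ entries of $u\xi_1\xi_1^*$ and $\xi_1\xi_1^*u$ are the $i$-th row sum and the $j$-th column sum of $u$.

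(d) For $m=2$, the equation in (b) reads $uu^t=c_21_n$, and $u^t=\bar u^{-1}$. Moreover, $u_{ij}=cu_{ij}^*=c(cu_{ij}^*)^*=cu_{ij}c^*$.
\end{proof}

The other relations become transparent once $u$ is divided by its row sums.

\begin{lem}\label{LemSingle}
The biunitaries satisfying $R(t_1)$ are exactly the matrices $u=(v_{ij}w)$, where $v$ satisfies the relations of $C_n^+$ and $w$ is a unitary. Here $w=c_1$ and $v_{ij}=u_{ij}w^*$. For such a matrix:
\begin{align*}
R(b_1^{\otimes k})&\iff w^k=1,\\
R(p_d)&\iff w^dv=vw^d,\\
R(p'_r)&\iff w^r\bar v=vw^r,\\
R(t_2)&\iff w\bar v=vw\qquad(\text{and then }c_2=w^2),\\
R(h)&\iff v\text{ is magic}.
\end{align*}
\end{lem}

\begin{proof}
Since $\overline{vw}=w^*\bar v$, multiplication by a unitary preserves biunitarity. So the description of $u$ and the first equivalence follow from Lemma \ref{LemGeneral}(c) and (b).

In the vector $u^\tau T_p$, a white singleton contributes a row sum $w$ and a black one contributes $w^*$. Thus $R(p_d)$ and $R(p'_r)$ read
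\[w^d\,u\,w^{-d}\,u^*=1_n\qquad\text{and}\qquad w^{r+1}\,\bar u\,w^{1-r}\,u^*=1_n.\]
Multiplying by $u$ on the right and inserting $u=vw$ gives the next two equivalences. If $u=c\bar u$, then summing a row gives $w=cw^*$. Hence $R(t_2)$ is equivalent to $u=w^2\bar u$, that is, to $vw=w\bar v$.

Finally, the products $xy^*$ of entries are the same for $u$ and for $v$. They vanish for aligned entries if $v$ is magic. Conversely, if they vanish, then $v_{ij}=v_{ij}\sum_lv_{il}^*=v_{ij}v_{ij}^*$, so $v_{ij}$ is a projection.
\end{proof}

\begin{lem}\label{LemBlock}
The biunitaries satisfying $R(h)$ and $R(h')$ are exactly the matrices $u=(v_{ij}w_i)$, where $v$ is magic and $w_i$ is a unitary commuting with the $i$-th row of $v$. Here $w_i=\sum_lu_{il}$ and $v_{ij}=u_{ij}w_i^*$. For such a matrix:
\[R(b_k)\iff w_1^k=\dots=w_n^k=1,\qquad R(t_d)\iff w_1^d=\dots=w_n^d.\]
If $R(t_d)$ holds and $d\geq1$, then $c_d=w_i^d$ for all $i$, and this element is central.
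\end{lem}

\begin{proof}
Given $u$, define $w_i$ and $v_{ij}$ as stated. By Lemma \ref{LemGeneral}(a),
\begin{gather*}
w_iw_i^*=\sum_lu_{il}u_{il}^*=1,\qquad w_i^*w_i=\sum_lu_{il}^*u_{il}=1,\\
w_iu_{ij}=u_{ij}^2=u_{ij}w_i,\qquad v_{ij}=u_{ij}u_{ij}^*=v_{ij}v_{ij}^*.
\end{gather*}
So $v_{ij}$ is a projection commuting with the unitary $w_i$, and the rows and columns of $v$ sum to $1$ because $u$ is biunitary.

Conversely, given $v$ and the $w_i$, put $D=\diag(w_1,\dots,w_n)$. Then $u=Dv$ and $\bar u=D^*v$ are unitary. For aligned entries $x=w_iv_{ij}$ and $y=v_{i'j'}w_{i'}$, both $xy$ and $xy^*$ contain the factor $v_{ij}v_{i'j'}=0$.

For $m\geq1$, the product $u_{i_1l}\cdots u_{i_ml}$ vanishes unless $i_1=\dots=i_m$, and $\sum_lu_{il}^m=w_i^m$. Hence $u^{\otimes m}\xi_m=\sum_ie_i^{\otimes m}w_i^m$. This gives both equivalences (they are trivial for the index $0$) and $c_d=w_i^d$. In particular, $c_d$ commutes with every row of $u$.
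\end{proof}

\section{Free unitary easy quantum groups}

\subsection{Complexifications and free wreath products}

For $d\in\N_0$, let $C^*(\Z_d)$ be the universal $C^*$-algebra of a unitary whose $d$-th power is $1$; thus $\Z_0=\Z$. We denote this unitary by $z$ in tensor products and by $w$, or $w_1,\dots,w_n$, in free products. Let $K$ be a compact matrix quantum group with generating matrix $v$. Each of the following quantum groups \cite{Ban08,Bic04,TW17} is given by the indicated matrix and the $C^*$-subalgebra generated by its entries.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
$K\tensorglued\widehat{\Z_d}$: & $(v_{ij}\otimes z)$ & over $C(K)\otimes C^*(\Z_d)$,\\
$K\freeglued\widehat{\Z_d}$: & $(v_{ij}w)$ & over $C(K)*C^*(\Z_d)$,\\
$K\freeglued_r\widehat{\Z_d}$: & $(v_{ij}w)$ & over $C(K)*C^*(\Z_d)/\langle v_{ij}w^r=w^{-r}v_{ij}^*\rangle$,\\
$\widehat{\Z_d}\wr_*S_n^+$: & $(v_{ij}w_i)$ & over $C(S_n^+)*C^*(\Z_d)^{*n}/\langle v_{ij}w_i=w_iv_{ij}\rangle$.
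\end{tabular}
\end{center}
If the rows of $v$ sum to $1$, then in the last three lines the subalgebra is the whole algebra, because $w$ and the $w_i$ are row sums of the new matrix.

\subsection{The theorems of Tarrago and Weber}

We write each category of the ten series as $\langle X,q_k\rangle$, where $X$ consists of neutral partitions and only $q_k$ depends on $k$. The generators are exactly those of \cite[Thms.~1.4 and 1.5]{TW17}.

\begin{thm}[globally colorized case]\label{ThmGlob}
In each line of the following table, and for every $k\in d\N_0$, the easy quantum group of $\langle X,q_k\rangle$ is $K\tensorglued\widehat{\Z_k}$.
\begin{center}
\upshape\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|l|l|l|}
\hline
category & $X$ & $q_k$ & $d$ & $K$\\
\hline
$\OOO_\glob(k)$ & $t_2$ & $b_2^{\otimes k/2}$ & $2$ & $O_n^+$\\
$\HHH_\glob(k)$ & $t_2,h$ & $b_k$ & $2$ & $H_n^+$\\
$\BBB_\glob(k)$ & $t_2,t_1$ & $b_1^{\otimes k}$ & $2$ & $B_n^{\#+}$\\
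$\SSS_\glob(k)$ & $t_2,t_1,h$ & $b_1^{\otimes k}$ & $1$ & $S_n^+$\\
$\BBB'_\glob(k)$ & $t_2,t_1,p_1$ & $b_1^{\otimes k}$ & $1$ & $B_n^+$\\
\hline
\end{tabular}
\end{center}
\end{thm}

\begin{thm}[locally colorized case]\label{ThmLoc}
\textup{(a)} Let $d\in\N_0$ and $k\in d\N_0$. In each line of the following table, the easy quantum group of $\langle X,q_k\rangle$ is $K$ if $k=d$, and it is $K\tensorglued\widehat{\Z_k}$ if $d\neq0$.
\begin{center}
\upshape\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|l|l|}
\hline
category & $X$ & $q_k$ & $K$\\
\hline
$\HHH_\loc(k,d)$ & $h,h',t_d$ & $b_k$ & $\widehat{\Z_d}\wr_*S_n^+$\\
$\BBB_\loc(k,d)$ & $t_1,p_d$ & $b_1^{\otimes k}$ & $C_n^+\freeglued\widehat{\Z_d}$\\
$\SSS_\loc(k,d)$ & $t_1,p_d,h$ & $b_1^{\otimes k}$ & $S_n^+\freeglued\widehat{\Z_d}$\\
$\BBB'_\loc(k,d,0)$ & $t_1,p_d,p'_0$ & $b_1^{\otimes k}$ & $B_n^+\freeglued\widehat{\Z_d}$\\
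$\BBB'_\loc(k,d,r)$, $d=2r$ & $t_1,p_d,p'_r$ & $b_1^{\otimes k}$ & $C_n^+\freeglued_r\widehat{\Z_d}$\\
\hline
\end{tabular}
\end{center}

\textup{(b)} The easy quantum group $U_n^+$ of $\OOO_\loc=\langle\emptyset\rangle$ is $O_n^+\freeglued\widehat\Z$, and the one of $\HHH'_\loc=\langle h\rangle$ is $H_n^+\freeglued\widehat\Z$.
\end{thm}

A few small values of $k$ and $d$ are left out in \cite{TW17}; we need not exclude them. Both theorems are statements about the listed categories. Whether the list is exhaustive is a separate combinatorial question, the subject of \cite{TW18}, which plays no role here.

\subsection{Splitting off a phase}

Let $X$ be a set of neutral partitions, and let $\lambda$ lie in the unit circle $\T$. If the word $\tau$ has equally many white and black letters, then $(\lambda u)^\tau=u^\tau$. Hence $u\mapsto\lambda u$ defines an automorphism $\gamma_\lambda$ of $A(X)$. We say that $c\in A(X)$ has \emph{degree} $d$ if $\gamma_\lambda(c)=\lambda^dc$ for all $\lambda\in\T$. For example, $c_m=\sum_lu_{1l}^m$ has degree $m$.

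\begin{prop}\label{PropPhase}
Let $c\in A(X)$ be a central unitary of degree $d\geq1$. For $k\in d\N_0$, put $A_k:=A(X)/\langle c^{k/d}=1\rangle$. Then $u_{ij}\mapsto u_{ij}\otimes z$ defines an injective $*$-homomorphism $A_k\to A_d\otimes C^*(\Z_k)$.
\end{prop}

\begin{proof}
Identify $A_d\otimes C^*(\Z_k)$ with the continuous $A_d$-valued functions on $\{\lambda\in\T\mid\lambda^k=1\}$, so that $z(\lambda)=\lambda$. Let $\rho:A(X)\to A_d$ be the quotient map and put
\[\alpha(a)(\lambda):=\rho(\gamma_\lambda(a)),\qquad a\in A(X).\]
This $*$-homomorphism sends $u_{ij}$ to $u_{ij}\otimes z$, so its values are continuous functions. It sends $c^{k/d}$ to $z^k=1$, so it factors through $A_k$.

Suppose $\alpha(a)=0$. Let $\pi$ be an irreducible representation of $A_k$, viewed as a representation of $A(X)$. By Schur's lemma, $\pi(c)=\lambda^d$ for some $\lambda\in\T$, and $\lambda^k=\pi(c^{k/d})=1$. The representation $\pi\circ\gamma_\lambda^{-1}$ sends $c$ to $1$, so it vanishes on $\ker\rho$. But $\gamma_\lambda(a)\in\ker\rho$, because $\alpha(a)(\lambda)=0$. Thus $\pi(a)=0$. As the irreducible representations of a $C^*$-algebra separate its points, $a$ is zero in $A_k$.
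\end{proof}

\subsection{The proofs of Theorem \ref{ThmGlob} and Theorem \ref{ThmLoc}}

By Proposition \ref{PropPhase}, the quantum group of $\langle X,q_k\rangle$ is $K\tensorglued\widehat{\Z_k}$ as soon as $A(X)$ contains a central unitary $c$ of degree $d\geq1$ such that:
\begin{itemize}
\item[(i)] given the relations of $X$, the relation $R(q_k)$ is equivalent to $c^{k/d}=1$;
\item[(ii)] the relations of $X$ together with $c=1$ define $K$.
\end{itemize}
Both properties can be read off from Section \ref{SectRelations}.

\begin{proof}[Proof of Theorem \ref{ThmGlob}]
In the three lines with $d=2$, take $c=c_2$. By Lemma \ref{LemGeneral}(d), it is central, and $R(t_2)$ together with $c=1$ means $u=\bar u$. Adding nothing, $R(h)$ or $R(t_1)$ gives the definition of $O_n^+$, $H_n^+$ or $B_n^{\#+}$, which is (ii). For $\OOO_\glob$, property (i) is Lemma \ref{LemGeneral}(b). For $\BBB_\glob$, it follows from Lemma \ref{LemSingle}, as $c=w^2$. For $\HHH_\glob$, aligned entries satisfy $xy=xy^*c=0$, so $R(h')$ holds, and (i) follows from Lemma \ref{LemBlock}, as $c=w_i^2$.

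In the two lines with $d=1$, use Lemma \ref{LemSingle} and take $c=w$. Any two of the conditions $w\bar v=vw$, $v=\bar v$ and $wv=vw$ imply the third. So the relations of $X$ say exactly that $w$ is central and that $v$ satisfies the relations of $S_n^+$ or of $B_n^+$, respectively. This gives (ii), and (i) is part of the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmLoc}]
(a) First let $k=d$. In the first line, Lemma \ref{LemBlock} turns $R(q_d)$ into $w_i^d=1$. This makes $R(t_d)$ redundant and leaves the definition of $\widehat{\Z_d}\wr_*S_n^+$. In the second line, Lemma \ref{LemSingle} turns $R(q_d)$ into $w^d=1$. This makes $R(p_d)$ redundant and leaves the definition of $C_n^+\freeglued\widehat{\Z_d}$. The last three lines add, respectively, that $v$ is magic, that $v=\bar v$, and that $vw^r=w^r\bar v$, where $w^r=w^{-r}$ since $d=2r$. Each time we obtain the definition of $K$.

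Now let $d\geq1$ and $k\in d\N_0$. Take $c=w_1^d=\dots=w_n^d$ in the first line and $c=w^d$ in the others. By the same two lemmas, $c$ is central and satisfies (i). Property (ii) is then the case $k=d$.

(b) This part follows \cite{TW17}. Let $(X,K)$ be $(\emptyset,O_n^+)$ or $(\{h\},H_n^+)$. The matrix $vw$ over $C(K)*C^*(\Z)$ is biunitary and has the same products $xy^*$ as $v$. So $u\mapsto vw$ defines a homomorphism $\alpha$ from $A(X)$ onto $C(K\freeglued\widehat\Z)$. In $M_2(A(X))$, put
\[V_{ij}=\begin{pmatrix}0&u_{ij}\\u_{ij}^*&0\end{pmatrix},\qquad W=\begin{pmatrix}0&1\\1&0\end{pmatrix}.\]
The $V_{ij}$ are selfadjoint and $V_{ij}V_{i'j'}=\diag(u_{ij}u_{i'j'}^*,\,u_{ij}^*u_{i'j'})$. By biunitarity and Lemma \ref{LemGeneral}(a), they satisfy the relations of $K$. Hence $v_{ij}\mapsto V_{ij}$, $w\mapsto W$ defines a homomorphism $\beta$ on $C(K)*C^*(\Z)$, with $\beta\alpha(u_{ij})=\diag(u_{ij},u_{ij}^*)$. The upper left entry of $\beta\alpha(a)$ is therefore $a$ for every $a\in A(X)$, and $\alpha$ is injective.
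\end{proof}

\section{Concluding remarks}

\subsection{Comparison with the earlier approaches}\label{SectComparison}

In \cite{TW17}, the homomorphisms into the tensor products and back into matrix algebras are constructed in Steps 1--4 of the proof of Theorem 4.13 and in Case 2 of the proof of Theorem 4.16. Proposition \ref{PropPhase} replaces all of these constructions. The relations of a partition are computed once, and they never have to be verified for $v_{ij}\otimes z$ or for matrices modeling it.

Gromada \cite[Thm.~A]{Gro22} showed that the polynomial relations of $K\tensorglued\widehat{\Z_k}$ form the $\Z_k$-homogeneous part of those of $K$, and that its intertwiners are those of $K$ whose color sum is divisible by $k$. This holds for every $K$. To derive the theorems above from it, one must still show that the listed partitions generate all of these relations, and then pass from $*$-algebras to $C^*$-algebras. In the presence of the central unitary $c$, Proposition \ref{PropPhase} settles both points together.

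\subsection{Crossing partitions and the group case}

We never used that the partitions are noncrossing. Take any line of the two tables with $d\geq1$, and enlarge $X$ by an arbitrary set $Y$ of neutral partitions. The element $c$ remains a central unitary of degree $d$ satisfying (i). So the quantum group of $\langle X,Y,q_k\rangle$ is $L\tensorglued\widehat{\Z_k}$, where $L$ is the quantum group of $\langle X,Y,q_d\rangle$. If $Y$ consists of the crossing on four white points, rotated to the lower row, then $L$ is the group of scalar matrices satisfying the relations of $\langle X,q_d\rangle$, and $L\tensorglued\widehat{\Z_k}=\{\lambda g\mid g\in L,\ \lambda\in\T,\ \lambda^k=1\}$. The tensor complexifications among the unitary easy groups \cite[Sect.~5]{TW17} thus have the same explanation.

\end{document}
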